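\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HN}{\textsc{Hybridization Number}}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Smaller kernels and W[1]-hardness for the hybridization number problem on multiple nonbinary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \HN{} problem we must decide whether $t$ rooted phylogenetic trees with a common leaf set, not necessarily binary, can be displayed by one network with reticulation number at most~$k$. Van Iersel, Kelk and Scornavacca gave a kernel with $4k(5k)^t$ leaves. We give a kernel with $\min\{2^{O(t)}k^2,\,k^{O(\log t)}\}$ leaves, for $k,t\geq 2$. In particular, there is a quadratic kernel for every fixed number of trees. We also prove that the problem is W[1]-hard when parameterized by~$k$ alone, so the dependence on~$t$ cannot be removed unless $\mathsf{FPT}=\mathsf{W[1]}$. This answers the main open question of their paper.
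\end{abstract}

\section{Introduction}

Evolutionary trees built from different parts of a genome often disagree, for instance because of hybridization. A rooted phylogenetic network explains such disagreement by allowing lineages to merge in \emph{reticulations}. Given a collection~$\cT$ of $t$ trees on a set~$X$ of $n$ taxa, \HN{} asks whether $k$ reticulations suffice to explain all of them~\cite{baroni}. The trees may be nonbinary. A vertex of high outdegree then expresses uncertainty, and the network may resolve it in any way.

For two binary trees the problem is NP-hard~\cite{BShard} and fixed-parameter tractable (FPT) in~$k$~\cite{BSfpt}. For three binary trees there is a single-exponential algorithm~\cite{three}, and for any number of binary trees there is a kernel with $20k^2$ leaves~\cite{IL}. Two nonbinary trees can be handled by kernelization~\cite{LS} or by bounded search~\cite{PK}.

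For multiple nonbinary trees, the best results known to us are those of van Iersel, Kelk and Scornavacca~\cite{IKS}. They gave a kernel with $4k(5k)^t$ leaves, a kernel with $20k^2(\Delta^+-1)$ leaves for trees of maximum outdegree~$\Delta^+$, and an $n^{f(k)}t$-time algorithm. Their main open question, raised earlier in~\cite{towards}, is whether the problem is FPT in~$k$ alone. This is known to hold if the network only has to represent each cluster of the trees separately~\cite{clusters}. They also asked whether three trees admit a quadratic kernel. A recent kernel for maximum agreement forests on multiple binary trees~\cite{KMI} concerns a different objective and does not address these questions.

We answer both questions. First, we give a kernel with at most
\[
\min\bigl\{\,2^{15t}k^2,\ (48t)^{8\log_2k+13}\,\bigr\}
\]
leaves (Theorem~\ref{thm:kernel}). For every fixed~$t$, this lowers the exponent of~$k$ from $t+1$ to~$2$, as for binary trees. When both parameters vary, it replaces an exponential bound by a quasi-polynomial one. Second, we show that \HN{} is W[1]-hard in~$k$ (Theorem~\ref{thm:hard}). Hence it has no kernel of any size $f(k)$ unless $\mathsf{FPT}=\mathsf{W[1]}$.

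The outline of the kernelization comes from~\cite{IKS,IL}: collapse common subtrees, shorten common chains, and conclude that a reduced yes-instance is small. What is new is the chain reduction. The earlier rules truncate a chain, leaving enough of it for a pigeonhole argument. We instead show that a network that breaks up a chain too often can be rewired so as to save reticulations. This gives inequalities on the positions of the breaks in an optimal network. From these we locate, without knowing the network, a stretch of the chain that contains no break, and we delete a leaf there. Whether there is a kernel of size polynomial in $k+t$ remains open.

\section{Preliminaries}

A \emph{network} on~$X$ is a directed acyclic graph with a single vertex of indegree~0, the \emph{root}, in which the elements of~$X$, the \emph{leaves}, are vertices of outdegree~0. A \emph{reticulation} is a vertex of indegree at least~2. The \emph{reticulation number} of $N=(V,E)$ is $r(N)=|E|-|V|+1$. A \emph{tree} on~$X$ is a network without reticulations in which every vertex outside~$X$ has at least two children. Every vertex counts as its own ancestor and descendant.

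A \emph{switching} of~$N$ is a spanning out-tree, obtained by keeping one incoming edge at each non-root vertex. The \emph{cluster} of a vertex in a tree or switching is the set of leaves among its descendants. A switching \emph{displays} a tree~$T$ if every cluster of~$T$ is a cluster of the switching, and $N$ displays~$T$ if one of its switchings does. This is equivalent to the definition by edge contraction in~\cite{IKS}. Let $r(\cT)$ be the least reticulation number of a network that displays every tree in~$\cT$. A network attaining it is \emph{optimal}.

\medskip
\noindent\textbf{Problem:} \HN\\
\textbf{Instance:} A collection $\cT$ of $t\geq2$ trees on a set $X$, and an integer $k\geq1$.\\
\textbf{Question:} Does $r(\cT)\leq k$ hold?
\medskip

For convenience we allow networks to have parallel edges, unlabelled sinks and vertices with one parent and one child. These can be removed without increasing $r(N)$ or losing a displayed tree. The network can then be made \emph{binary}~\cite[Observation~1]{IKS}: all indegrees and outdegrees are at most~2, and each reticulation has outdegree~1. Deleting a leaf from all trees, and from all their clusters, never increases $r(\cT)$.

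Removing all edges that enter reticulations splits a binary network~$N$ into $r(N)+1$ out-trees. These are its \emph{tree components} (see e.g.~\cite{GDZ}), or \emph{components} for short. Let $K(v)$ be the component containing~$v$. We order the components according to a fixed topological order of their roots. The following is immediate and will be used throughout.

\begin{observation}
Every switching contains every component. If $u$ is an ancestor of~$v$ in a switching, then $K(u)\leq K(v)$, and $u$ either lies in $K(v)$ or is a proper ancestor of the root of $K(v)$.
\end{observation}

The next definition restates the chains of~\cite{IKS} in terms of clusters.

\begin{definition}
A sequence $Z=(x_1,\ldots,x_p)$ of $p\geq2$ distinct leaves is a \emph{common chain} of~$\cT$ if, for each $T\in\cT$, there is a set $Y_T\subseteq X\setminus Z$ such that every non-singleton cluster of~$T$ that meets~$Z$ without containing~$Z$ has the form
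\[
C_T(g)=\{x_{g+1},\ldots,x_p\}\cup Y_T,\qquad 1\leq g<p.
\]
The integers $1,\ldots,p-1$ are the \emph{gaps} of~$Z$. If $C_T(g)$ is a non-singleton cluster of~$T$, then $T$ \emph{cuts}~$g$, and $g$ is a \emph{cut} of~$T$.
\end{definition}

Thus $T$ cuts~$g$ exactly when $x_g$ and $x_{g+1}$ have different parents in~$T$. An interval of gaps is the gap set of a subsequence $(x_a,\ldots,x_b)$, which is again a common chain. We call $\cT$ \emph{subtree-reduced} if no two leaves have a common parent in every tree. In that case every gap is cut by some tree. We need the following results from~\cite[Lemmas~2 and~7 and the proof of Lemma~8]{IKS}.

\begin{lemma}[\cite{IKS}]\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] If two leaves have a common parent in every tree, then deleting one of them does not change $r(\cT)$.
\item[(b)] A longest common chain of a subtree-reduced collection can be found in polynomial time.
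\item[(c)] If $\cT$ is subtree-reduced, $r(\cT)\leq k$, and no common chain has more than $L\geq 1$ leaves, then $|X|\leq4kL$.
\end{enumerate}
\end{lemma}

\section{A quadratic kernel for a bounded number of trees}

Let $d$ be the least integer with $(10/9)^d>3k$, and put
\[
L=\min\bigl\{\,6kt\,2^{12t},\ (2t+2)(48t)^d\,\bigr\}.
\]
Algorithm~\ref{alg:kernel} gives the kernelization. It applies to any number of trees.

\begin{algorithm}[ht]
\textbf{Subtree Reduction:} \If{two leaves have a common parent in every tree}{Delete one of them and \textbf{go to} Line 1.}
\textbf{Chain Reduction:} \If{there is a common chain $(x_1,\ldots,x_p)$ with $p>L$}{
Compute the interval $J^*$ of Lemma~\ref{lem:interval}.\\
For each tree that has a cut in $J^*$, mark its last cut in $J^*$.\\
Choose two consecutive unmarked gaps $i-1,i\in J^*$.\\
Delete $x_i$ and \textbf{go to} Line 1.}
If $|X|>4kL$, output a fixed no-instance. Otherwise output $(X,\cT,k)$.
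\caption{Kernelization for $t$ trees\label{alg:kernel}}
\end{algorithm}

A gap~$g$ is \emph{broken} in a binary network if $K(x_g)\neq K(x_{g+1})$. To describe where the broken gaps can lie, we use the following definition.

\begin{definition}
Let $B$ be a set of gaps and $J$ an interval of gaps. A cut $g\in J$ of a tree~$T$ is \emph{trailing} in~$J$ if $g$ and all subsequent cuts of~$T$ in~$J$ belong to~$B$. For $q\in J$, let $\tau_B(J,q)$ be the number of pairs $(T,g)$ such that $g<q$ and $g$ is a trailing cut of~$T$ in~$J$.
\end{definition}

We write $J_{<q}$ and $J_{>q}$ for the parts of~$J$ to the left and to the right of~$q$. The next lemma is the central one. Its proof joins all components that meet the chain to a single directed path, at the price of one new edge for each component but the first. To the left of~$q$, the two old edges entering such a component can then be removed, provided that we pay at most three edges per trailing cut.

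\begin{lemma}\label{lem:central}
Let $Z$ be a common chain of~$\cT$ in which every gap is cut by some tree. Let $N$ be an optimal binary network for~$\cT$ and let $B$ be the set of gaps broken in~$N$. Then $|B|\leq2r(N)$. Moreover, for every interval~$J$ and every $q\in J\setminus B$,
\begin{equation}\label{eq:central}
|B\cap J_{<q}|\leq2\,|B\cap J_{>q}|+6\,\tau_B(J,q).
\end{equation}
\end{lemma}

\begin{proof}
By passing to a subchain, we may assume that $J$ consists of all gaps of $Z=(x_1,\ldots,x_p)$. Add a new root above the root of~$N$ and then subdivide every edge once. This changes neither $r(N)$ nor~$B$.

For each $T\in\cT$, fix a switching $S_T$ that displays~$T$. For each cut~$g$ of~$T$, choose a subdivision vertex $u_T(g)$ whose cluster in~$S_T$ is $C_T(g)$. Choose also a subdivision vertex $u_T(0)$ whose cluster is the smallest cluster of~$T$ containing~$Z$. These vertices exist because each original vertex has the same cluster as its parent in~$S_T$. They lie on a directed path of~$S_T$ in order of increasing~$g$.

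\emph{Anchors.} Call $x_i$ \emph{early} if $K(x_i)\leq K(x_j)$ for all $j>i$, and \emph{delayed} otherwise. Suppose that $x_i$ and~$x_j$, with $i<j$, lie in the same component, and let $T$ cut gap~$i$. In~$S_T$, the vertex $u_T(i)$ is an ancestor of~$x_j$ but not of~$x_i$, so it lies in that component. As it is an ancestor of all of $x_{i+1},\ldots,x_p$, both $x_i$ and~$x_j$ are early. In particular, a delayed leaf is the only leaf of~$Z$ in its component.

For an early leaf~$x_i$, let its \emph{anchor} $a_i$ be the lowest common ancestor in $K(x_i)$ of the leaves $x_j\in K(x_i)$ with $j\geq i$. If $x_i$ is the only such leaf, let $a_i$ be its parent instead. Each anchor has indegree~1. It has outdegree~2 or a singleton cluster, so it differs from every $u_T(g)$. If $x_j$ is the next leaf of~$Z$ in $K(x_i)$, then $a_j$ is a descendant of the vertex $u_T(i)$ considered above. Hence $a_j$ is a proper descendant of~$a_i$ and is not an ancestor of~$x_i$.

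\emph{Segments and links.} A \emph{segment} is a pair $(i,j)$ such that $x_j$ is early and $i$ is the index of the preceding early leaf, or $i=0$ if there is none. Its gaps are the gaps~$g$ with $i\leq g<j$. Since $x_p$ is early, the segments partition the gaps. By downward induction on~$l$, we have $K(x_j)<K(x_l)$ for $i<l<j$. Let $h_l$ denote the root of $K(x_l)$. For each segment $(i,j)$, do the following.
\begin{itemize}
\item Subdivide the edge entering~$a_j$ by new vertices $a_{i+1},\ldots,a_{j-1}$, in this order, both in~$N$ and in every~$S_T$. These vertices are also called anchors.
\item Add an edge $(a_l,h_l)$ for each $l$ with $i<l<j$.
\item If $i\geq1$ and $K(x_i)\neq K(x_j)$, add an edge $(a_i,h_j)$.
\end{itemize}
We call the added edges \emph{links} and their heads \emph{targets}. Every link leads to a strictly greater component, so the resulting graph~$N^+$ is acyclic. The targets of different links are different reticulations of~$N$. The anchors $a_1,\ldots,a_p$ lie in this order on a directed path of~$N^+$, the \emph{spine}, which consists of component edges and links.

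An unbroken gap~$g$ forms a segment $(g,g+1)$ by itself, and this segment has no links. All gaps of the other segments are broken. By construction, a segment with $b$ broken gaps and $c$ links satisfies
\begin{equation}\label{eq:links}
c\leq b\leq2c.
\end{equation}
There are at most $r(N)$ links, so $|B|\leq2r(N)$.

\begin{claim}\label{cl:anc}
Let $g$ be $0$ or a cut of~$T$. If $l>g$, then $u_T(g)$ is a proper ancestor in~$S_T$ of~$a_l$ and of the target of any link leaving~$a_l$.
\end{claim}

For early~$x_l$, the statement about~$a_l$ follows from the definition of~$a_l$. It then follows for delayed~$x_l$, because $a_l$ was inserted on the edge entering the anchor of the next early leaf. For a link $(a_l,h)$ we get $K(u_T(g))\leq K(a_l)<K(h)$. Since $K(h)$ contains one of $x_l,\ldots,x_p$, the vertex $u_T(g)$ is a proper ancestor of~$h$. This proves Claim~\ref{cl:anc}.

\emph{New switchings.} Fix $T$. We obtain $S'_T$ from~$S_T$ by changing parents in each segment $(i,j)$, according to its type.
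\begin{enumerate}
\item[(1)] The segment contains no trailing cut of~$T$. Each of its targets uses its link.
\item[(2)] It contains a trailing cut of~$T$ and lies to the right of~$q$. Nothing changes.
\item[(3)] It contains a trailing cut of~$T$ and lies to the left of~$q$. Each $h_l$ with $i<l<j$ uses its link, while $h_j$ keeps its parent. For $i\leq g<j$, the parent of $a_{g+1}$ becomes $u_T(g)$ if $g$ is $0$ or a cut of~$T$, and $a_g$ otherwise.
\end{enumerate}
The edges entering anchors in~(3) need not belong to~$N^+$. However, by Claim~\ref{cl:anc} and the existence of the spine, each of them leads from a vertex to one of its proper descendants in~$N^+$. So $N^+$ stays acyclic when these edges are added for all trees at once, and each $S'_T$ is a spanning out-tree. The next three claims show that $S'_T$ displays~$T$.

\begin{claim}\label{cl:outer}
Every cluster of~$T$ that contains~$Z$ or is disjoint from~$Z$ is a cluster of~$S'_T$.
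\end{claim}

Let $R$ be the set of vertices on the paths of~$S_T$ from $u_T(0)$ to~$Z$. By Claim~\ref{cl:anc}, only vertices of $R\setminus\{u_T(0)\}$ change their parent, and their new parents lie in~$R$. Hence $u_T(0)$ and all vertices outside~$R$ keep their clusters. These include all clusters in Claim~\ref{cl:outer}.

Let $e$ be the last unbroken cut of~$T$, or $e=0$ if there is none. The trailing cuts of~$T$ are its cuts greater than~$e$.

\begin{claim}\label{cl:late}
For each cut $g\geq e$ of~$T$, the cluster of $u_T(g)$ in~$S'_T$ is $C_T(g)$.
\end{claim}

Let $U$ be the set of vertices $u_T(g)$ for the cuts $g\geq e$. Let $\lambda(v)$ be the number of ancestors of~$v$ in~$S_T$ that belong to~$U$, with one exception: for a delayed leaf~$x_l$ in a segment of type~(3), put $\lambda(a_l)=\lambda(x_l)$. Claim~\ref{cl:anc} gives $\lambda(a_l)=\lambda(x_l)$ for early~$x_l$ and $\lambda(h_l)=\lambda(x_l)$ for delayed~$x_l$. We check that, along each edge $(v',v)$ of~$S'_T$, the value of~$\lambda$ increases by one if $v\in U$ and is unchanged otherwise.

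This is clear unless $v$ is a target in a segment of type~(1), or is one of $h_{i+1},\ldots,h_{j-1}$, $a_{i+1},\ldots,a_j$ in a segment $(i,j)$ of type~(3). None of these vertices is in~$U$. A segment of type~(1) that has a link contains no cut $g\geq e$. So, by Claim~\ref{cl:anc}, both ends of each of its links have value $\lambda(x_j)$. In a segment of type~(3), both ends of a link $(a_l,h_l)$ have value $\lambda(x_l)$. If $g$ is $0$ or a cut, then $\lambda(u_T(g))=\lambda(x_{g+1})=\lambda(a_{g+1})$. Otherwise $\lambda(a_g)=\lambda(x_g)=\lambda(x_{g+1})=\lambda(a_{g+1})$. This completes the check.

Therefore $\lambda(v)$ counts the ancestors of~$v$ in~$S'_T$ that belong to~$U$. The vertices of~$U$ have the distinct values $1,\ldots,|U|$. In both switchings, the cluster of $u\in U$ is thus $\{x\in X:\lambda(x)\geq\lambda(u)\}$. This proves Claim~\ref{cl:late}.

\begin{claim}\label{cl:early}
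For each cut $g<e$ of~$T$, the cluster of $a_{g+1}$ in~$S'_T$ is $C_T(g)$.
\end{claim}

All segments up to and including $(e,e+1)$ have type~(1). Hence $S'_T$ contains the spine from $a_1$ to~$a_{e+1}$, and $x_l$ is a descendant of~$a_l$ for $l\leq e$. Also, $u_T(e)$ lies on the spine between $a_e$ and~$a_{e+1}$. By Claim~\ref{cl:late}, the cluster of $a_{g+1}$ contains $\{x_{g+1},\ldots,x_e\}\cup C_T(e)=C_T(g)$.

Conversely, let $x$ be in that cluster. Let $v$ be the last anchor or target on the path of~$S'_T$ from $a_{g+1}$ to~$x$. Only anchors and targets have changed their parent, so $v$ is an ancestor of~$x$ in~$S_T$. If $v=a_l$, then $l>g$ by acyclicity. If $v$ is the target of a link leaving~$a_l$, then either $l>e$, or $a_l$ is the parent of~$v$ in~$S'_T$ and hence a descendant of~$a_{g+1}$. Again $l>g$. By Claim~\ref{cl:anc}, $u_T(g)$ is an ancestor of~$v$ in~$S_T$, so $x\in C_T(g)$. This proves Claim~\ref{cl:early}.

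\emph{Counting edges.} The union~$N'$ of all the~$S'_T$ is a network that displays~$\cT$ and has the same vertices as~$N^+$. Let $c_<$ and~$c_>$ be the numbers of links in segments to the left and to the right of~$q$. Then $r(N^+)=r(N)+c_<+c_>$. Remove from~$N^+$ the two old edges entering each target to the left of~$q$. The only edges of~$S'_T$ that can now be missing belong to segments $(i,j)$ of type~(3). They are one edge for each cut of~$T$ in the segment, the edge entering~$a_{i+1}$, and the edge entering~$h_j$. All these cuts are trailing and there is at least one, so at most three edges are missing per trailing cut. As $N$ is optimal,
\[
r(N)\leq r(N')\leq r(N)+c_>-c_<+3\tau_B(J,q).
\]
Hence $c_<\leq c_>+3\tau_B(J,q)$, and \eqref{eq:central} follows from~\eqref{eq:links}.
\end{proof}

We now show that inequalities of this kind force an unbroken stretch at a position that can be computed from the trees. We allow twice the constants of~\eqref{eq:central}, to account for the leaf that will be deleted.

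\begin{lemma}\label{lem:interval}
Given a common chain with at least $L$ gaps, each cut by some tree, one can compute in polynomial time an interval~$J^*$ of at least $2t+2$ gaps with the following property. If $B$ is a set of at most $3k$ gaps such that
\begin{equation}\label{eq:weak}
|B\cap J_{<q}|\leq4\,|B\cap J_{>q}|+12\,\tau_B(J,q)
\end{equation}
for every interval $J\supseteq J^*$ and every $q\in J\setminus B$, then $B\cap J^*=\emptyset$.
\end{lemma}

\begin{proof}
We give one procedure for each of the two terms in the definition of~$L$. Each computes a decreasing sequence of intervals ending in~$J^*$, by counting cuts, and clearly takes polynomial time. The set~$B$ occurs only in the analysis. Every interval to which we apply~\eqref{eq:weak} contains the next interval of the sequence, and hence contains~$J^*$.

\emph{Case 1: there are at least $6kt\,2^{12t}$ gaps.} The procedure works in stages, collecting trees that have few cuts in the current interval. A stage starts with an interval~$I$, a subcollection $\cU\subseteq\cT$ and a number~$\delta$. Let $w(J)$ be the number of pairs $(T,g)$ such that $T\in\cU$ cuts $g\in J$. We maintain that $|I|$ is a power of two and that
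\begin{equation}\label{eq:stage}
1/|I|\leq\delta\leq2^{12(|\cU|-t)}/t,\qquad w(I)\leq\delta|I|,\qquad |B\cap I|\leq\delta|I|.
\end{equation}
Initially, $\cU=\emptyset$, $I$ is any interval whose size is a power of two and at least $3kt\,2^{12t}$, and $\delta=3k/|I|$. No stage has $\cU=\cT$, since then $w(I)\geq|I|$ and $\delta<1$. Hence there are at most $t$ stages, and always $\delta\leq2^{-12}/t$.

Write $I=(s,s+|I|]$. As in F.~Riesz's rising sun lemma, choose an integer $a\in[s,s+|I|]$ that maximizes $w((s,a])-2\delta(a-s)$. The maximum is nonnegative, so $a-s\leq|I|/2$. For each integer $\ell\leq|I|/2$, the interval $I_\ell=(a,a+\ell]$ therefore lies in~$I$, and maximality gives $w(I_\ell)\leq2\delta\ell$. Starting with $\ell=|I|/2$, we repeatedly halve~$\ell$ while maintaining
\begin{equation}\label{eq:halve}
|B\cap I_\ell|\leq96\delta\ell.
\end{equation}

If $96\delta\ell<1$, output $J^*=I_\ell$, which is disjoint from~$B$. This does not happen for the initial value of~$\ell$. Hence $\ell\geq1/(192\delta)>21t\geq2t+2$, as required.

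Otherwise $\ell\geq1/(96\delta)>32$. Split the right half of~$I_\ell$ into 16 intervals of size $\ell/32$. Suppose first that a tree $T\notin\cU$ has at most $96\delta\ell$ cuts in one of them, say~$P$. Then start a new stage with $P$, $\cU\cup\{T\}$ and $2^{12}\delta$. Conditions~\eqref{eq:stage} hold because $2^{12}\delta|P|=128\delta\ell\geq2\delta\ell+96\delta\ell$.

If there is no such tree, halve~$\ell$. To verify~\eqref{eq:halve}, note that one of the 16 intervals, say~$P$, has $|B\cap P|\leq6\delta\ell$. Every tree outside~$\cU$ has a cut in $P\setminus B$. Let $q$ be the first gap of $P\setminus B$, and let $J$ run from the start of~$I_\ell$ to the end of~$P$. Only trees in~$\cU$ can have trailing cuts in~$J$ to the left of~$q$, so $\tau_B(J,q)\leq2\delta\ell$. By~\eqref{eq:weak},
\[
|B\cap I_{\ell/2}|\leq4\cdot6\delta\ell+12\cdot2\delta\ell=96\delta(\ell/2).
\]

\emph{Case 2: there are at least $(2t+2)(48t)^d$ gaps.} For $s=d,d-1,\ldots,0$ we construct an interval~$I_s$ with
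\[
|I_s|=(2t+2)(48t)^s\qquad\text{and}\qquad|B\cap I_s|<(10/9)^s,
\]
and we output $J^*=I_0$. Any interval of the right size serves as~$I_d$.

Given $I_s$ with $s\geq1$, put $\beta=(10/9)^s$. Call $(T,g)$ a \emph{candidate} if $g$ is among the last $\lfloor\beta\rfloor$ cuts of~$T$ in~$I_s$. Split $I_s$ into $24t$ intervals of equal size. One of them, say~$P$, contains the gaps of at most $\beta/24$ candidates. Let $I_{s-1}$ be the left half of~$P$.

The right half of~$P$ has at least $\beta$ gaps, so it contains a gap $q\notin B$. Let $J$ run from the start of~$P$ to the end of~$I_s$. Every pair counted by $\tau_B(J,q)$ is a candidate with its gap in~$P$. For $b=|B\cap J_{<q}|$, inequality~\eqref{eq:weak} thus gives $b<4(\beta-b)+\beta/2$. Hence $|B\cap I_{s-1}|\leq b<9\beta/10$.
\end{proof}

Algorithm~\ref{alg:kernel} marks at most $t$ gaps of~$J^*$. At least $t+2$ gaps remain, in at most $t+1$ runs, so two consecutive unmarked gaps exist. We can now prove that the chain reduction is correct.

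\begin{lemma}\label{lem:safe}
Let $\cT$ be subtree-reduced and let $\cT'$ be obtained from~$\cT$ by one chain reduction. Then $r(\cT)\leq k$ if and only if $r(\cT')\leq k$.
\end{lemma}

\begin{proof}
Only the ``if'' direction needs proof. Let $J^*=\{a,\ldots,b-1\}$ and let $x_i$ be the deleted leaf. Gap $b-1$ is cut by some tree and is therefore marked. So $a<i\leq b-2$, and no cluster $C_T(g)$ becomes a singleton when $x_i$ is deleted. The remaining leaves of the chain form a common chain~$Z'$ of~$\cT'$. Let $\pi$ be the natural map from the old gaps to the gaps of~$Z'$, which identifies $i-1$ and~$i$. For $T\in\cT$, the cuts of the corresponding tree $T'\in\cT'$ are the images under~$\pi$ of the cuts of~$T$. In particular, every gap of~$Z'$ is cut.

Let $N'$ be an optimal binary network for~$\cT'$, with $r(N')\leq k$. Let $B'$ be the set of gaps of~$Z'$ broken in~$N'$, and put $B=\pi^{-1}(B')$. By Lemma~\ref{lem:central}, $|B|\leq2k+1\leq3k$. Consider $J\supseteq J^*$ and $q\in J\setminus B$, and put $J'=\pi(J)$ and $q'=\pi(q)\notin B'$. Since $J$ contains both $i-1$ and~$i$,
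\[
|B\cap J_{<q}|\leq2|B'\cap J'_{<q'}|,\qquad|B'\cap J'_{>q'}|\leq|B\cap J_{>q}|,\qquad\tau_{B'}(J',q')\leq\tau_B(J,q).
\]
So \eqref{eq:central} for~$B'$ implies \eqref{eq:weak} for~$B$. By Lemma~\ref{lem:interval}, the leaves $x_a,\ldots,x_{i-1},x_{i+1},\ldots,x_b$ lie in one component of~$N'$.

Let $v$ be the lowest common ancestor of $x_{i+1},\ldots,x_b$ in this component. Some tree of~$\cT'$ cuts $\pi(i)$, so $v$ is not an ancestor of~$x_{i-1}$. Hence $v$ has indegree~1. Subdivide the edge entering~$v$ by a vertex~$v'$ and make $x_i$ a child of~$v'$. This preserves the reticulation number. In any switching, it adds $x_i$ to the clusters of precisely the proper ancestors of~$v$.

Take $T\in\cT$, a switching that displays~$T'$, and a non-singleton cluster~$C$ of~$T$. Let $u$ be a vertex whose cluster before the insertion is $C\setminus\{x_i\}$. If $x_{i-1}\in C$, then $x_i\in C$ and $u$ is a proper ancestor of~$v$. If $x_{i+1}\notin C$, then $x_i\notin C$ and $u$ is not an ancestor of~$v$. In both cases the new cluster of~$u$ is~$C$.

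In the remaining case $C$ is $C_T(i-1)$ or $C_T(i)$, and $u$ is an ancestor of~$v$ with old cluster $C_T(i)$. As $i-1$ and~$i$ are unmarked, $T$ has a cut~$g$ with $i<g<b$. A vertex with cluster $C_T(g)$ is an ancestor of~$x_b$ but not of~$x_{i+1}$, so it is a descendant of~$v$. The cluster of~$v$ therefore contains $\{x_{i+1},\ldots,x_b\}\cup C_T(g)=C_T(i)$, and so equals $C_T(i)$. The cluster of~$v'$ is then $C_T(i-1)$. Hence the new network displays~$T$.
\end{proof}

Each reduction deletes a leaf, so Algorithm~\ref{alg:kernel} runs in polynomial time by Lemmas~\ref{lem:known}(b) and~\ref{lem:interval}. Its output is equivalent to its input by Lemmas~\ref{lem:known}(a), \ref{lem:known}(c) and~\ref{lem:safe}. To estimate $4kL$, we use $24t\leq2^{3t}$, $4(2t+2)\leq48t$ and $d\leq7\log_2k+12$. This gives the following theorem.

\begin{theorem}\label{thm:kernel}
\HN{} on $t$ trees has a kernel with at most
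\[
\min\bigl\{\,2^{15t}k^2,\ (48t)^{8\log_2k+13}\,\bigr\}
\]
leaves. The kernelization takes polynomial time also when $t$ is part of the input.
\end{theorem}

\section{Hardness for an unbounded number of trees}

We now show that the dependence on~$t$ is necessary. A \emph{threshold formula} has variables $v_1,\ldots,v_m$ with values in $\{0,\ldots,s\}$, where $m\geq2$ and $s\geq1$. It is a conjunction of nonempty clauses. Each clause is a disjunction of literals $v_j\leq g$ or $v_j\geq g$, with $0\leq g\leq s$, in which no variable occurs twice. The following lemma is a variant of Chan's encoding of cliques by boxes~\cite{chan}.

\begin{lemma}\label{lem:formula}
Given a graph~$G$ on $\{0,\ldots,s\}$ and an integer $h$ with $2\leq h\leq s+1$, one can construct in polynomial time a threshold formula with $2h$ variables that is satisfiable if and only if $G$ has a clique of size~$h$.
\end{lemma}

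\begin{proof}
Use variables $v_j,v'_j$ for $1\leq j\leq h$. The clauses $(v_j\leq g\vee v'_j\geq g+1)$ and $(v'_j\leq g\vee v_j\geq g+1)$, for $0\leq g<s$, express that $v_j=v'_j$. For all $j<l$ and all vertices $a,b$ that are equal or nonadjacent, add the clause
\[
v_j\leq a-1\ \vee\ v'_j\geq a+1\ \vee\ v_l\leq b-1\ \vee\ v'_l\geq b+1,
\]
omitting literals whose threshold is out of range. It expresses that $(v_j,v_l)\neq(a,b)$.
\end{proof}

Given a threshold formula~$\Phi$, put $k=4m-1$. We construct a collection~$\cT_\Phi$ of trees. There is one special leaf~$z$. For each variable~$v_j$ there are a leaf~$y_j$, a set of leaves $X_j=\{x_{j,1},\ldots,x_{j,s}\}$, and four ordered sets $M_j^1,\ldots,M_j^4$ of $k+2$ leaves each, called \emph{markers}. The position of~$y_j$ among the leaves of~$X_j$ will encode the value of~$v_j$. A tree may place $y_j$ elsewhere, but only by using a route that it shares with~$z$.

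For disjoint nonempty sets $P_1,\ldots,P_c$, the \emph{comb} $(P_1\mid\cdots\mid P_c)$ is the tree whose clusters are the singletons and the sets $P_i\cup\cdots\cup P_c$. The sets~$P_i$ are its \emph{parts}. For a marker~$M$, we write $\vec M$ for the sequence of its leaves as singleton parts. The \emph{standard comb} of~$v_j$ is
\[
(\vec M_j^1\mid\vec M_j^2\mid\vec M_j^3\mid X_j\cup\{y_j\}\mid\vec M_j^4).
\]
The collection~$\cT_\Phi$ contains two kinds of trees.
\begin{itemize}
\item For each $j$ and each $c\in\{1,2,4\}$ there is a \emph{forcing tree} $T_{j,c}$. Attach all $m$ standard combs to a new root. Then remove $y_j$ from its part, and insert a new part $\{y_j,z\}$ directly after~$\vec M_j^c$.
\item For each clause there is a \emph{clause tree}, in which $z$ is a child of the root. If $v_j$ does not occur in the clause, attach its standard comb to the root. If it occurs with threshold~$g$, attach to the root each leaf of~$M_j^1$ and the comb
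\[
(\vec M_j^2\mid M_j^3\cup\{x_{j,1},\ldots,x_{j,g}\}\mid\{x_{j,g+1},\ldots,x_{j,s}\}\cup M_j^4).
\]
Add $y_j$ to the penultimate part if the literal is $v_j\leq g$, and to the last part if it is $v_j\geq g$.
\end{itemize}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $r(\cT_\Phi)\leq k$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For each~$j$, create a directed path below a common root. Attach to it the leaves of $M_j^1,M_j^2,M_j^3,X_j,M_j^4$, in this order, each at its own vertex. For $c\in\{1,2,4\}$, insert in the path a vertex~$p_j^c$ directly after the vertices of~$M_j^c$. Insert a vertex~$p_j^3$ directly after the vertices of~$M_j^3$ and of the first $v_j$ leaves of~$X_j$. Add a reticulation~$w_j$ with parents $p_j^1,p_j^2,p_j^4$. Attach $y_j$ below a reticulation with parents $p_j^3$ and~$w_j$. Finally, attach $z$ below a reticulation with parents $w_1,\ldots,w_m$. The reticulation number is $2m+m+(m-1)=k$.

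To display $T_{j,c}$, reach $y_j$ and~$z$ through $p_j^c$ and~$w_j$, and reach each other~$y_l$ through~$p_l^3$.

To display a clause tree, choose a true literal of the clause, say on~$v_j$. Reach $z$ through $p_j^1$ and~$w_j$. Reach $y_j$ through~$p_j^3$, which puts it in the correct part because the literal is true. For every other variable~$v_l$ of the clause, reach $y_l$ through~$w_l$, coming from~$p_l^2$ if its literal is an upper bound and from~$p_l^4$ otherwise. For the variables outside the clause, reach $y_l$ through~$p_l^3$.
\end{proof}

For the converse we associate an edge with each marker. The budget is so tight that removing these edges leaves a forest, in which all routes are unique.

\begin{lemma}\label{lem:sound}
If $r(\cT_\Phi)\leq k$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $N$ be a binary network with $r(N)\leq k$ that displays~$\cT_\Phi$, and fix a displaying switching for each tree. Since $N$ has at most $k+1$ components, each marker~$M$ has two leaves $\alpha,\beta$ in the same component, say with $\alpha$ before~$\beta$. Let $M^-$ be their lowest common ancestor in that component, and let $M^+$ be its child towards~$\beta$. The \emph{marker edge} $(M^-,M^+)$ belongs to every switching. The following hold in the switching of any $T\in\cT_\Phi$.
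\begin{enumerate}
\item[(i)] Every cluster of~$T$ that contains~$M$ contains all leaves below~$M^-$.
\item[(ii)] If $\vec M$ occurs in a comb of~$T$, then all leaves in the parts after~$\vec M$ are below~$M^+$.
\end{enumerate}
Statement~(i) holds because a common ancestor of $\alpha$ and~$\beta$ is an ancestor of~$M^-$. For~(ii), the union of the parts from~$\{\beta\}$ onwards is a cluster that contains~$\beta$ but not~$\alpha$. A vertex with this cluster lies on the path from $M^+$ to~$\beta$.

Apply (i) and~(ii) to a forcing tree. The four marker edges of each comb lie on a directed path, in the order of their markers, and marker edges of different combs have disjoint sets of leaves below them. So the $4m$ marker edges are distinct. Let $F$ be obtained from~$N$ by deleting them. Write $M\leadsto v$ if $F$ has a directed path from $M^+$ to~$v$. In a switching, say that $M$ \emph{feeds}~$v$ if its edge is the last marker edge on the path from the root to~$v$. This implies $M\leadsto v$.

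Put $d_j=(M_j^4)^-$. By (i) and~(ii), $M_j^c$ feeds $y_j$ and~$z$ in the switching of~$T_{j,c}$. Likewise, $M_j^3$ feeds $y_j$, $d_j$ and all of~$X_j$ in the switching of $T_{l,1}$ for $l\neq j$. Thus
\begin{equation}\label{eq:reach}
M_j^c\leadsto y_j,z\quad(c=1,2,4),\qquad M_j^3\leadsto v\quad(v\in X_j\cup\{y_j,d_j\}).
\end{equation}

Every vertex is reachable in~$F$ from the root or from some~$M^+$. By~\eqref{eq:reach}, every~$M^+$ is connected to~$z$ in the undirected graph underlying~$F$. This graph therefore has at most two connected components. It has $|V(N)|-1+r(N)-4m\leq|V(N)|-2$ edges. Hence it is a forest with exactly two connected components, one containing the root and the other containing~$z$. In particular, in every switching some marker feeds~$z$.

\begin{claim}\label{cl:cross}
If distinct markers $M$ and~$M'$ feed $v$ and~$v'$, respectively, in the same switching, then $M\leadsto v'$ and $M'\leadsto v$ do not both hold.
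\end{claim}

The paths from $M^+$ to~$v$ and from $M'^+$ to~$v'$ in the switching lie in~$F$. They are vertex-disjoint, because a vertex is fed by at most one marker. If both relations held, these paths would lie in one tree of the forest, and some edge of that tree would separate them. The directed paths from $M^+$ to~$v'$ and from $M'^+$ to~$v$ would traverse this edge in opposite directions. This is impossible, which proves Claim~\ref{cl:cross}.

Now consider the switching of a clause tree. By~(i), the marker feeding~$z$ is~$M_j^1$ for a variable~$v_j$ of the clause. We say that the clause \emph{selects} its literal on~$v_j$. By (i) and~(ii) for~$M_j^2$, each vertex of $X_j\cup\{y_j,d_j\}$ is fed by $M_j^2$, $M_j^3$ or~$M_j^4$. Claim~\ref{cl:cross} for $z$ and~$y_j$, together with~\eqref{eq:reach}, shows that neither $M_j^2$ nor~$M_j^4$ feeds~$y_j$. So $M_j^3$ feeds~$y_j$. Applying the claim in the same way to~$y_j$ and each $v\in X_j\cup\{d_j\}$ shows that $M_j^3$ feeds~$v$ as well.

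Let $R_j$ be the union of the paths in~$F$ from $(M_j^3)^+$ to the vertices of $X_j\cup\{y_j,d_j\}$. These paths are unique, so the out-tree~$R_j$ depends only on~$N$. We have shown that it is contained in the switching of every clause that selects a literal on~$v_j$.

Suppose that both $v_j\leq g$ and $v_j\geq g'$ are selected, with $g<g'$. Put $x=x_{j,g'}$ and consider the last part of the comb of~$v_j$ in the two clause trees. In the first tree it is a cluster that contains $M_j^4$ and~$x$ but not~$y_j$. So the lowest common ancestor of $d_j$ and~$x$ in~$R_j$ is not an ancestor of~$y_j$. In the second tree it contains $M_j^4$ and~$y_j$ but not~$x$. So the lowest common ancestor of $d_j$ and~$y_j$ is not an ancestor of~$x$. But both vertices are ancestors of~$d_j$, so the higher one is an ancestor of both $x$ and~$y_j$, a contradiction.

Hence no selected lower bound on a variable exceeds a selected upper bound on it. Give each variable its largest selected lower bound, or~$0$ if there is none. Then every selected literal is true, and $\Phi$ is satisfied.
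\end{proof}

Lemmas~\ref{lem:formula}--\ref{lem:sound} give a polynomial-time reduction with $k=8h-1$ from \textsc{Clique}, which is W[1]-complete when parameterized by the clique size~$h$~\cite{DF}.

\begin{theorem}\label{thm:hard}
\HN{} is $\mathsf{W[1]}$-hard when parameterized by~$k$.
\end{theorem}

It follows that even a polylogarithmic dependence on~$t$ is not enough for a kernel.

\begin{corollary}
Let $f$ be a computable function. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no polynomial-time algorithm reduces every instance of \HN{} to an equivalent one with parameter at most $f(k)$ and at most $f(k)(\log_2t)^{f(k)}$ leaves.
\end{corollary}

\begin{proof}
By~\cite[Theorem~3]{IKS}, the problem can be solved in time $n^{g(k)}t$ for a computable function~$g$. Since $(\log_2t)^c\leq(2c)^ct$ for $c\geq1$, running this algorithm on the reduced instance would take FPT time.
\end{proof}

\section{Discussion and open problems}

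We have not determined whether there is a kernel of size polynomial in $k+t$. Theorem~\ref{thm:kernel} gives one when $t=O(\log k)$ or when $k$ is bounded, and a quasi-polynomial kernel in general. The loss comes from the nested choice of intervals in Lemma~\ref{lem:interval}, which costs a factor $O(t)$ in each of $O(\log k)$ rounds.

For fixed~$t$, it is natural to ask for a linear kernel for a weighted version of the problem, as is known for two trees~\cite{BSfpt,LS}. For the parameter~$k$ alone, the exact position of the problem is also open: is it in W[1], or is it W[2]-hard?

Finally, we have not optimized the constants in Theorem~\ref{thm:kernel} or implemented the algorithm. When $k$ and~$t$ are both small, or the outdegrees are small, the bounds of~\cite{IKS} are better. The reduction rules increase neither the number of trees nor their outdegrees, so they can be combined with those of~\cite{IKS} to obtain the smallest of all the bounds.

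\end{document}
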